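\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mi}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp revealment inequalities on the Poisson space\\ for general stopping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
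\maketitle

\begin{abstract}\noindent
Last, Peccati and Yogeshwaran \cite{LPY} proved an OSSS inequality for Poisson functionals that are determined by a continuous-time decision tree. We show that it is the endpoint $q=1$ of the family of covariance bounds
\[
|\Cov(f,g)|\le\int \BP(x\in Z)^{1/q}\,\|D_xf\|_p\,\|D_xg\|_q\,\lambda(dx),\qquad \tfrac1p+\tfrac1q=1,
\]
and that the case $q=2$ holds for \emph{every} stopping set $Z$ determining $f$, whether or not $Z$ comes from a decision tree. The constant and the exponent are optimal. For general stopping sets the proof uses a unitary matrix function attached to $Z$ and Pick's inequality. We also strengthen the Schramm--Steif inequality to a form that is an equality in every chaos for the empty space functional. Finally, we show that the variance is not bounded by any constant times the revealment times the Dirichlet energy. This bound fails by a power of the revealment, even for increasing functions and decision trees. This gives a negative answer to a problem from \cite{LPY}, and it disproves the bound on the low-level Fourier weight suggested by Schramm and Steif \cite{SS}.
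\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}

A function of independent bits that can be evaluated while reading each bit only rarely must react strongly to perturbations. Two results make this precise: the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}, which bounds the variance in terms of influences, and that of Schramm and Steif \cite{SS}, which bounds the Fourier weight at each level. The first has become a standard route to sharp phase transitions \cite{DRT}, and the second to quantitative noise sensitivity.

Last, Peccati and Yogeshwaran \cite{LPY} established both inequalities for a general Poisson process, with stopping sets and continuous-time decision trees (CTDTs) in the role of algorithms. (Our numbering of their statements follows the arXiv version.) Khezeli \cite{Kh} has since shown that their hypothesis that points are discovered one at a time is automatic. He and, independently, Last and Molchanov \cite{LM} also removed a finiteness condition from the spatial Markov property. The following questions about the inequalities themselves have, to our knowledge, remained untouched.
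\begin{enumerate}
\item[(Q1)] Some stopping sets are not attainable by any CTDT. Does the OSSS inequality hold for them \cite[Remark 3.4]{LPY}?
\item[(Q2)] Is there an $L^2$ form of the OSSS inequality that is linear in the revealment? This is asked after \cite[Corollary 5.4]{LPY}.
\item[(Q3)] Does the Schramm--Steif bound for level $k$ control, up to a constant, the total weight of all levels up to $k$? This is suggested after \cite[Theorem 1.8]{SS}.
\end{enumerate}
We prove a sharp covariance inequality which contains the OSSS inequality of \cite{LPY} and whose $L^2$ case needs no decision tree. We also prove a sharp Schramm--Steif inequality, and we answer (Q2) and (Q3) in the negative. Our answer to (Q1) is partial: for arbitrary stopping sets we obtain the OSSS inequality with $\BP(x\in Z)^{1/2}$ in place of $\BP(x\in Z)$. We do not know whether the square root can be removed from that $L^1$ bound, although we show that the linear inequality is false for maps into metric spaces.

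\subsection{The main bounds in more detail}

Let $\eta$ be a Poisson process with intensity measure $\lambda$, let $\eta'$ be an independent copy, and let $Z$ be a randomized stopping set determining $f$; see Section \ref{ss:prelim} for definitions. Put
\[
r(x):=\BP(x\in Z),\qquad \delta(Z):=\sup_x r(x),\qquad \cE(f):=\int\BE[|D_xf|^2]\,\lambda(dx).
\]

\medskip\noindent\textbf{(a)} The OSSS inequality \cite[Theorem 3.2]{LPY} says that, if $Z$ is produced by a sufficiently regular CTDT, then
\begin{equation}\label{e:lpy}
\BE|f(\eta)-f(\eta')|\le 2\int r(x)\,\BE|D_xf|\,\lambda(dx).
\end{equation}
Without a CTDT, the available estimate is \cite[Corollary 5.4]{LPY}, whose discrete model is credited there to Vanneuville:
\begin{equation}\label{e:lpysqrt}
\Var f\le 3\sqrt{\delta(Z)}\;\cE(f).
\end{equation}
It does not improve on the Poincar\'e inequality if some part of the space is always revealed. Theorem \ref{t:main} below states that
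\begin{equation}\label{e:intro}
|\Cov(f,g)|\le\int r(x)^{1/q}\,\|D_xf\|_p\,\|D_xg\|_q\,\lambda(dx)
\end{equation}
for all conjugate exponents with $q<\infty$ if $Z$ is attainable, and for $p=q=2$ with no assumption on $Z$. The case $q=1$ implies \eqref{e:lpy}. The case $q=2$ replaces \eqref{e:lpysqrt} by the local bound
\[
\Var f\le\int\sqrt{r(x)}\;\BE[|D_xf|^2]\,\lambda(dx).
\]

For attainable sets, our proof is the hybrid argument of \cite{OSSS} followed by a symmetrization. A general stopping set provides no order in which to resample, and a different argument is needed. We condition on $\eta+\eta'$, which leads to a statement about antipodal points of a finite cube; a reduction of this kind is familiar from the proof of Reimer's inequality \cite{Re}. On that cube we interpolate through a rational matrix function that is unitary on the imaginary axis. Its unitarity rests on the combinatorial condition that characterizes unique sink orientations \cite{SW}, and related orthonormal product bases appear in \cite{BDF}. The analytic input is Pick's inequality (see \cite{AM}). A different inequality that dispenses with decision trees, for Boolean functions and in terms of certificate costs, appears in the recent work on the Aaronson--Ambainis conjecture \cite{Tu,BDST}; we do not use it.

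\medskip\noindent\textbf{(b)} Let $u_k$ be the $k$th kernel in the chaos expansion of $f$ and let $W_k$ be the variance of the $k$th summand. The Schramm--Steif inequality of \cite[Corollary 5.3]{LPY} is $W_k\le k\delta(Z)\BE[f^2]$. Theorem \ref{t:ss} improves it to
\begin{equation}\label{e:ssintro}
k!\int\frac{u_k(x_1,\dots,x_k)^2}{\BP(\{x_1,\dots,x_k\}\cap Z\ne\emptyset)}\,d\lambda^k\le\sum_{j\ge k}W_j .
\end{equation}
The proof follows \cite{SS,LPY}. One further orthogonality relation removes the levels below $k$ from the right-hand side, and after this equality can hold for all $k$ at once.

\subsection{Overview of the counterexamples}

For increasing Boolean functions with revealment $\delta$, the OSSS inequality gives a response to changes of intensity of order $\delta$, whereas the Schramm--Steif inequality gives decorrelation only under noise much larger than $\sqrt\delta$. A positive answer to (Q3) would have closed this gap. As for (Q2), it was shown in \cite[Sections 3.4--3.5]{OSSS} that the discrete $L^2$ inequality holds with an extra factor equal to the depth of the tree, and that it does not hold with constant one.

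Theorem \ref{t:counter} provides an exponent $\alpha<1$ and increasing functions with revealment at most $\delta\to0$ such that $\cE(f)=o(\delta^{-\alpha})\Var f$. It also provides asymptotically balanced Boolean functions with the same revealment that are stable under noise $\delta^\alpha$. The examples live on the uniform discrete cube as well as on the Poisson space. Thus the supremum of the exponents $\alpha$ for which a universal bound $\Var f\le C\delta(Z)^\alpha\cE(f)$ holds lies in $[1/2,1)$. We do not determine it, and the exponent given by our construction is close to one.

\subsection{Organization of the paper}

Part \ref{p:1} treats the covariance inequality, first on a finite cube (Section \ref{s:cube}) and then on the Poisson space (Section \ref{s:main}); consequences are in Section \ref{s:variants}. Part \ref{p:2} proves \eqref{e:ssintro} and applies it to noise. Part \ref{p:3} contains the counterexamples. Appendix \ref{app} deals with maps into metric spaces.

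\subsection{Preliminaries on Poisson processes and stopping sets}\label{ss:prelim}

Let $(\BX,\mathcal X)$ be a Borel space, and fix measurable sets $\Lambda_n\uparrow\BX$ and a measure $\lambda$ with $\lambda(\Lambda_n)<\infty$ for all $n$. Let $\bN$ be the space of counting measures that are finite on each $\Lambda_n$, and let $\eta$ be a Poisson process with intensity measure $\lambda$. We write $\mu_A$ for the restriction of $\mu$ to $A$, and often $f$ for $f(\eta)$. We set $D_xf:=f(\eta+\delta_x)-f(\eta)$, denote the norm of $L^p(\BP)$ by $\|\cdot\|_p$, and agree that $0\cdot\infty=0/0=0$.

We use the following facts from \cite{LP}. The Mecke equation states that $\BE\int h(x,\eta)\,\eta(dx)=\int\BE\, h(x,\eta+\delta_x)\,\lambda(dx)$ for measurable $h\ge0$. Every square-integrable $f$ has an orthogonal expansion $f=\sum_{k\ge0}I_k(u_k)$ into multiple Wiener--It\^o integrals with symmetric kernels. We put $W_k:=\BE[I_k(u_k)^2]=k!\int u_k^2\,d\lambda^k$. Let $\eta^t$ be obtained by retaining each point of $\eta$ with probability $e^{-t}$ and adding an independent Poisson process of intensity $(1-e^{-t})\lambda$. Then
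\begin{equation}\label{e:spectral}
\cE(f)=\sum_{k\ge1}kW_k,\qquad \Cov(f(\eta),f(\eta^t))=\sum_{k\ge1}e^{-kt}W_k .
\end{equation}

The next notions are those of \cite{LPY}. A \emph{stopping set} is a map $Z\colon\bN\to\mathcal X$ such that $(x,\mu)\mapsto\I\{x\in Z(\mu)\}$ is measurable and $Z(\mu')=Z(\mu)$ whenever $\mu'$ and $\mu$ agree on $Z(\mu)$. It \emph{determines} $f$ if also $f(\mu')=f(\mu)$ for all such pairs. It is \emph{attainable} if $Z=\bigcup_{t\ge0}Z_t$ for an increasing family of stopping sets (a CTDT) satisfying
\begin{equation}\label{e:ctdt}
Z_t=\bigcap_{s>t}Z_s,\qquad \lambda\Big(Z_t(\mu)\setminus\bigcup_{s<t}Z_s(\mu)\Big)=0,\qquad t\ge0,\ \mu\in\bN.
\end{equation}
We do not need the further conditions imposed on CTDTs in \cite{LPY}. A \emph{randomized} stopping set is $Z=Z^Y$, where $(Z^y)$ is a jointly measurable family of stopping sets and $Y$ is independent of $\eta$. It determines $f$, or is attainable, if each $Z^y$ has this property.

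These notions localize. Let $\Lambda=\Lambda_n$ and let $\nu\in\bN$ vanish on $\Lambda$. Directly from the definitions,
\begin{equation}\label{e:local}
\mu\mapsto Z(\mu+\nu)\cap\Lambda
\end{equation}
is a stopping set on $\Lambda$. It determines $f(\cdot+\nu)$ if $Z$ determines $f$, and it is attainable if $Z$ is.

Finally, every stopping set has the \emph{Markov property}: given $\eta_Z$, the process $\eta_{Z^c}$ is Poisson with intensity measure $\lambda_{Z^c}$. For finite $\lambda$ this is \cite[Theorem A.3]{LPY}. The general case is due to \cite{Kh,LM}, and can also be seen as follows. By the finite case applied to \eqref{e:local}, the process $\eta_{\Lambda\setminus Z}$ is Poisson with intensity $\lambda_{\Lambda\setminus Z}$ given the pair $(\eta_{\Lambda^c},\eta_{Z\cap\Lambda})$. This pair determines $\eta_Z$, which determines $Z$, so the same holds given $\eta_Z$. Now let $n\to\infty$.

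\part{The OSSS inequality for general stopping sets}\label{p:1}

\section{Stopping sets on a finite cube}\label{s:cube}

Let $V$ be a finite set. We identify $a\subset V$ with its indicator vector $(a_i)_{i\in V}$, and write $a^c:=V\setminus a$, $a^i:=a\triangle\{i\}$ and $\nabla_ih(a):=h(a^i)-h(a)$. A map $J\colon2^V\to2^V$ is a \emph{stopping set} if $J(b)=J(a)$ whenever $b$ agrees with $a$ on $J(a)$. It \emph{determines} $\varphi$ if also $\varphi(b)=\varphi(a)$ for such pairs. The set of coordinates queried by a decision tree is an example.

\begin{lemma}\label{l:comb}
Let $J$ be a stopping set and let $E_i:=\{a: i\in J(a)\}$.
\begin{enumerate}
\item[\rm(i)] The set $E_i$ is invariant under $a\mapsto a^i$.
\item[\rm(ii)] If $a\ne b$, then some $i\in a\triangle b$ belongs to both or to neither of $J(a)$ and $J(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\notin J(a)$ then $J(a^i)=J(a)$, which gives (i). For (ii), suppose that $a$ and $b$ agree on $J(a)\cap J(b)$. Then some $c$ agrees with $a$ on $J(a)$ and with $b$ on $J(b)$. Hence $J(a)=J(c)=J(b)$, and any $i\in a\triangle b$ will do.
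\end{proof}

The following deterministic estimate is the core of Part \ref{p:1}.

\begin{proposition}\label{p:cube}
Let $\varphi,\psi\colon2^V\to\R$, let $J$ be a stopping set determining $\varphi$, and let $p,q\in(1,\infty)$ be conjugate. Set
\[
C:=\sum_a\psi(a)\big(\varphi(a^c)-\varphi(a)\big),\qquad A_i:=\sum_{a\in E_i}|\nabla_i\psi(a)|^q,\qquad B_i:=\sum_a|\nabla_i\varphi(a)|^p .
\]
Assume that $q=2$, or that $J$ is the set queried by a decision tree. Then, for all $w_i>0$,
\begin{equation}\label{e:cube}
|C|\le\frac12\sum_{i\in V}\Big(\frac{w_i^q}{q}A_i+\frac{w_i^{-p}}{p}B_i\Big).
\end{equation}
\end{proposition}

\begin{proof}[Proof for decision trees]
Let $Q_k(a)$ consist of the first $\min(k,|J(a)|)$ coordinates queried on input $a$, and let $\rho_k(a):=a\triangle Q_k(a)^c$. Then $\rho_0(a)=a^c$ and $\varphi(\rho_{|V|}(a))=\varphi(a)$. Let $E_{k,i}$ be the set of inputs whose $k$th query is $i$. For fixed $i$ these sets partition $E_i$. On $E_{k,i}$ we have $\rho_{k-1}(a)=\rho_k(a)^i$, so telescoping gives
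\[
C=\sum_{k,i}\sum_{a\in E_{k,i}}\psi(a)\,\nabla_i\varphi(\rho_k(a)).
\]
On $E_{k,i}$, neither $a\mapsto a^i$ nor $\rho_k$ changes the answers to the first $k-1$ queries. They therefore preserve $Q_k$ and are commuting involutions of $E_{k,i}$. Averaging the summand over $a$ and $a^i$ yields
\[
C=-\frac12\sum_{k,i}\sum_{a\in E_{k,i}}\nabla_i\psi(a)\,\nabla_i\varphi(\rho_k(a)).
\]
Since $\rho_k$ permutes $E_{k,i}$, Young's inequality gives \eqref{e:cube}.
\end{proof}

\begin{proof}[Proof for $q=2$]
Put $v_i:=w_i^2$. We write $\langle h,h'\rangle:=\sum_ah(a)h'(a)$, without complex conjugation, and $|h|^2:=\langle h,h\rangle$ for real $h$.

\smallskip\emph{Step 1: a unitary interpolation.} For $\operatorname{Re}z\ge0$ define matrices, indexed by $\{0,1\}$ and by $2^V$ respectively, by
\[
G_i(z):=\frac1{1+v_iz}\begin{pmatrix}1&v_iz\\ v_iz&1\end{pmatrix},\qquad
U(z)_{a,b}:=\prod_{i\in J(a)}G_i(z)_{a_i,b_i}\prod_{i\notin J(a)}\I\{a_i=b_i\}.
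\]
The entries of $U$ are rational functions with real coefficients, bounded on the closed right half-plane. Let $z$ be purely imaginary. Then each $G_i(z)$ is unitary, and each row of $U(z)$ is a tensor product of unit vectors. For $a\ne b$, Lemma \ref{l:comb}(ii) provides a coordinate at which the factors of rows $a$ and $b$ are distinct rows of one unitary matrix, namely $G_i(z)$ or the identity. Hence $U(z)$ is unitary.

\smallskip\emph{Step 2: Pick's inequality.} For $s>0$ and real $h$, let
\[
K_{s,h}(\theta):=\frac{h-U(\mi\theta)U(s)^Th}{s+\mi\theta},\qquad\theta\in\R.
\]
If $F$ is rational and bounded on the right half-plane and $s,t>0$, the residue theorem gives
\[
\frac1{2\pi}\int_\R\frac{F(\mi\theta)\,d\theta}{(s+\mi\theta)(t-\mi\theta)}=\frac{F(t)}{s+t},\qquad
\frac1{2\pi}\int_\R\frac{F(-\mi\theta)\,d\theta}{(s+\mi\theta)(t-\mi\theta)}=\frac{F(s)}{s+t}.
\]
Expand $\langle K_{s,h},\overline{K_{t,h'}}\rangle$ into four terms and use unitarity in the term containing $U(\mi\theta)$ twice. The two formulas then show that
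\[
\frac1{2\pi}\int_\R\langle K_{s,h}(\theta),\overline{K_{t,h'}(\theta)}\rangle\,d\theta
=\frac{\langle h,h'\rangle-\langle U(s)^Th,U(t)^Th'\rangle}{s+t}.
\]
The Cauchy--Schwarz inequality for $K_{s,\psi}$ and $K_{1/s,\varphi}$ therefore reads
\begin{equation}\label{e:pick}
\big(\langle\psi,\varphi\rangle-\langle U(s)^T\psi,U(1/s)^T\varphi\rangle\big)^2
\le\frac{(s+1/s)^2}{4}\big(|\psi|^2-|U(s)^T\psi|^2\big)\big(|\varphi|^2-|U(1/s)^T\varphi|^2\big).
\end{equation}

\smallskip\emph{Step 3: the limit $s\downarrow0$.} Let $\sigma(a):=a\triangle J(a)$. From the definition of $U$,
\[
U(s)=\mathrm{Id}+sM_0+O(s^2),\qquad U(1/s)=\Sigma+sM_\infty+O(s^2),
\]
where $\Sigma h=h\circ\sigma$ and
\[
M_0h(a)=\sum_{i\in J(a)}v_i\nabla_ih(a),\qquad M_\infty h(a)=\sum_{i\in J(a)}v_i^{-1}\nabla_ih(\sigma(a)).
\]
The matrix $\Sigma=\lim_{\theta\to\infty}U(\mi\theta)$ is unitary, so $\sigma$ is a bijection. The point $b=\sigma(a)^c$ agrees with $a$ on $J(a)$, whence $J(b)=J(a)$ and $\varphi(b)=\varphi(a)$. With $\varphi^*(a):=\varphi(a^c)$, the last equality says that $\Sigma\varphi^*=\varphi$, that is, $\Sigma^T\varphi=\varphi^*$. Thus the left-hand side of \eqref{e:pick} tends to $C^2$.

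By Lemma \ref{l:comb}(i), every real $h$ satisfies $-2\sum_{a\in E_i}h(a)\nabla_ih(a)=\sum_{a\in E_i}(\nabla_ih(a))^2$. Therefore
\[
|\psi|^2-|U(s)^T\psi|^2=-2s\langle\psi,M_0\psi\rangle+O(s^2)=s\sum_iv_iA_i+O(s^2).
\]
Changing variables to $b=\sigma(a)^c$, and using that $\nabla_i\varphi$ vanishes off $E_i$, we also get
\begin{align*}
|\varphi|^2-|U(1/s)^T\varphi|^2&=-2s\langle\varphi,M_\infty\varphi^*\rangle+O(s^2)\\
&=-2s\sum_iv_i^{-1}\sum_{b\in E_i}\varphi(b)\nabla_i\varphi(b)+O(s^2)=s\sum_iv_i^{-1}B_i+O(s^2).
\end{align*}
In the limit, \eqref{e:pick} becomes $C^2\le\frac14\big(\sum_iv_iA_i\big)\big(\sum_iv_i^{-1}B_i\big)$. The inequality between geometric and arithmetic means gives \eqref{e:cube}.
\end{proof}

\section{The covariance inequality for Poisson functionals}\label{s:main}

\begin{theorem}[Covariance inequality for stopping sets]\label{t:main}
Let $f,g\colon\bN\to\R$ be measurable with $f(\eta),g(\eta)\in L^2(\BP)$, and let $Z$ be a randomized stopping set determining $f$. Let $q\in[1,\infty)$ and $1/p+1/q=1$. Assume one of the following:
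\begin{enumerate}
\item[\rm(a)] $q=2$;
\item[\rm(b)] $Z$ is attainable.
\end{enumerate}
Then
\begin{equation}\label{e:main}
|\Cov(f,g)|\le\int\BP(x\in Z)^{1/q}\,\|D_xf\|_p\,\|D_xg\|_q\,\lambda(dx).
\end{equation}
\end{theorem}

\begin{proof}
In Steps 1--3 we assume that $0<\lambda(\BX)<\infty$, that $Z$ is not randomized, that $f$ and $g$ are bounded, and that $q>1$.

\smallskip\emph{Step 1: a random cube.} Let $N$ be Poisson with mean $2\lambda(\BX)$ and let $X_1,X_2,\dots$ be i.i.d.\ with law $\lambda/\lambda(\BX)$, independent of $N$. Put $V:=\{1,\dots,N\}$ and $\xi_a:=\sum_{i\in a}\delta_{X_i}$. If $a$ is a uniformly chosen subset of $V$, then $(\xi_a,\xi_{a^c})$ is distributed as a pair $(\eta,\eta')$ of independent Poisson processes with intensity measure $\lambda$. Define
\[
J(a):=\{i\in V:X_i\in Z(\xi_a)\},\qquad\varphi(a):=f(\xi_a),\qquad\psi(a):=g(\xi_{a^c}).
\]
If $b$ agrees with $a$ on $J(a)$, then $\xi_b$ agrees with $\xi_a$ on $Z(\xi_a)$. Hence $J$ is a stopping set determining $\varphi$.

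\smallskip\emph{Step 2: in case {\rm(b)}, $J$ almost surely comes from a decision tree.} (Compare \cite[Theorem 1.1]{Kh}.) Let $t(x,\mu):=\inf\{t:x\in Z_t(\mu)\}$. By \eqref{e:ctdt}, we have $t(x,\mu)\le t$ if and only if $x\in Z_t(\mu)$, and $\lambda\{x:t(x,\mu)=t\}=0$ for every finite $t$. So almost surely, for every $c\subset V$, the finite numbers among $t(X_j,\xi_c)$, $j\notin c$, are distinct.

On this event define a tree as follows. Suppose that it has queried the set $Q$ and found $c=a\cap Q$. If $t(X_j,\xi_c)=\infty$ for all $j\notin Q$, it stops. Otherwise it queries the unique $i\notin Q$ minimizing $t(X_i,\xi_c)$.

In the second case let $t$ be the minimum. The set $Z_t(\xi_c)$ contains $X_i$ and no $X_j$ with $j\notin Q\cup\{i\}$. Hence $Z_t(\xi_{a\setminus\{i\}})=Z_t(\xi_c)$, so $i\in J(a\setminus\{i\})$, and $i\in J(a)$ by Lemma \ref{l:comb}(i). In the first case $\xi_a$ agrees with $\xi_c$ on $Z(\xi_c)$, so $Z(\xi_a)=Z(\xi_c)$ and $J(a)\subset Q$. The tree therefore queries exactly $J(a)$.

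\smallskip\emph{Step 3: averaging.} Let $w\colon\BX\to(0,\infty)$ be measurable, and apply Proposition \ref{p:cube} with $w_i=w(X_i)$. We have
\[
\BE[2^{-N}C]=\BE[g(\eta')(f(\eta')-f(\eta))]=\Cov(f,g).
\]
The sums defining $A_i$ and $B_i$ equal twice the corresponding sums over $a\not\ni i$. By the Mecke equation for $\eta'$ and independence,
\begin{align*}
\BE\Big[2^{-N}\sum_iw_i^qA_i\Big]&=2\,\BE\int w(x)^q\,\I\{x\in Z(\eta)\}\,|g(\eta')-g(\eta'-\delta_x)|^q\,\eta'(dx)\\
&=2\int w(x)^q\,r(x)\,\|D_xg\|_q^q\,\lambda(dx),
\end{align*}
and likewise $\BE[2^{-N}\sum_iw_i^{-p}B_i]=2\int w(x)^{-p}\|D_xf\|_p^p\,\lambda(dx)$. For $\varepsilon>0$ put $\beta(x):=r(x)\|D_xg\|_q^q+\varepsilon$ and $\gamma(x):=\|D_xf\|_p^p+\varepsilon$, and choose $w=(\gamma/\beta)^{1/(pq)}$. We obtain
\[
|\Cov(f,g)|\le\int\Big(\frac{w^q\beta}{q}+\frac{w^{-p}\gamma}{p}\Big)d\lambda=\int\beta^{1/q}\gamma^{1/p}\,d\lambda .
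\]
Letting $\varepsilon\downarrow0$ proves \eqref{e:main} in the present case.

\smallskip\emph{Step 4: the general case.} Let $\lambda$ and $Z=Z^Y$ be general, with $f,g$ still bounded and $q>1$. Put $\Lambda:=\Lambda_n$, $Y':=(Y,\eta_{\Lambda^c})$ and $g_n(\mu):=\BE\, g(\mu_\Lambda+\eta_{\Lambda^c})$. Since $g_n(\eta)$ is independent of $Y'$, we have $\Cov(f,g_n)=\BE[\Cov(f,g_n\mid Y')]$. Given $Y'$, we apply Step 3 to the stopping set \eqref{e:local}. H\"older's and Jensen's inequalities then give
\begin{align*}
|\Cov(f,g_n)|&\le\int_\Lambda\BE\Big[\BP(x\in Z\mid Y')^{1/q}\,\BE[|D_xf|^p\mid Y']^{1/p}\Big]\,\|D_xg_n\|_q\,\lambda(dx)\\
&\le\int_\Lambda r(x)^{1/q}\,\|D_xf\|_p\,\|D_xg\|_q\,\lambda(dx).
\end{align*}
In case (b), bounded convergence as $q\downarrow1$ extends the resulting bound to $q=1$. By martingale convergence $g_n\to g$ in $L^2(\BP)$, which proves \eqref{e:main} for bounded functions. Finally, truncate $f$ and $g$ at levels $\pm m$. This does not increase $|D_xf|$ or $|D_xg|$, and the truncation of $f$ is still determined by $Z$. Let $m\to\infty$.
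\end{proof}

Neither the constant nor the exponent in \eqref{e:main} can be improved.

\begin{example}\label{ex:sharp}
Let $\lambda$ be Lebesgue measure on $\BX=[0,T+1]$ and let $A=[0,T]$, $B=(T,T+1]$. Take $g=\eta(B)-1$ and $f=\I\{\eta(A)=0\}\,g$. Let $Z=\BX$ if $\eta(A)=0$ and $Z=A$ otherwise. This stopping set determines $f$ and is attained by sweeping from left to right. For $x\in A$ we have $D_xg=0$. For $x\in B$ we have $D_xg=1$, $r(x)=e^{-T}$ and $\|D_xf\|_p=e^{-T/p}$. Both sides of \eqref{e:main} equal $e^{-T}$, for all $q$ and $T$.
\end{example}

\section{Consequences and variants}\label{s:variants}

The first corollary contains \cite[Theorem 3.2]{LPY}. Its second assertion replaces the condition $|f|\le1$ of \cite[Corollary 4.1]{LPY} by a bound on the add-one cost.

\begin{corollary}\label{c:attain}
If $f$ is determined by an attainable randomized stopping set, then \eqref{e:lpy} holds. If moreover $f,g$ are square-integrable and $|D_xf|\le K$ for all $x$, then
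\[
|\Cov(f,g)|\le K\int r(x)\,\BE|D_xg|\,\lambda(dx).
\]
\end{corollary}

\begin{proof}
The second assertion is \eqref{e:main} with $q=1$. Apply it, with $K=1$, to both functions equal to $f_s:=\I\{f>s\}$, and integrate over $s\in\R$. This gives \eqref{e:lpy}, because
\begin{equation}\label{e:coarea}
\BE|f(\eta)-f(\eta')|=2\int_\R\Var f_s\,ds,\qquad\int_\R|D_xf_s|\,ds=|D_xf|.\qedhere
\end{equation}
\end{proof}

\begin{corollary}[OSSS inequalities without decision trees]\label{c:general}
Let $f$ be determined by an arbitrary randomized stopping set. Then
\[
\BE|f(\eta)-f(\eta')|\le2\int\sqrt{r(x)}\;\BE|D_xf|\,\lambda(dx).
\]
If $f$ is square-integrable, then
\[
\Var f\le\int\sqrt{r(x)}\;\BE[|D_xf|^2]\,\lambda(dx),\qquad
(\Var f)^2\le\cE(f)\int r(x)\,\BE[|D_xf|^2]\,\lambda(dx).
\]
\end{corollary}

\begin{proof}
The second bound is \eqref{e:main} with $q=2$ and $g=f$, and the third follows from it by the Cauchy--Schwarz inequality. The first follows from the second, applied to $f_s$, and \eqref{e:coarea}.
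\end{proof}

\part{Quantitative noise sensitivity}\label{p:2}

Throughout this part, $f=\sum_kI_k(u_k)$ is square-integrable and is determined by an arbitrary randomized stopping set $Z$. We write
\[
R_k:=\sum_{j\ge k}W_j,\qquad r_k(x_1,\dots,x_k):=\BP(\{x_1,\dots,x_k\}\cap Z\ne\emptyset).
\]

\section{A sharp Schramm--Steif inequality}\label{s:ss}

The bound \eqref{e:ss2} below is \cite[Corollary 5.2]{LPY} with $R_k$ in place of $\BE[f^2]$.

\begin{theorem}[Sharp Schramm--Steif inequality]\label{t:ss}
For $k\ge1$ and every symmetric $v\in L^2(\lambda^k)$,
\begin{equation}\label{e:ss2}
\big(\BE[f\,I_k(v)]\big)^2\le R_k\;k!\int v^2\,r_k\,d\lambda^k .
\end{equation}
Consequently \eqref{e:ssintro} holds, and $W_k\le k\,\delta(Z)\,R_k$.
\end{theorem}

\begin{proof}
Since \eqref{e:ss2} is linear in $r_k$, we may assume that $Z$ is not randomized. Let $\mathcal S_j$ be the space of bounded symmetric kernels on $\BX^j$ that vanish outside $\Lambda_n^j$ for some $n$. By density we may take $v\in\mathcal S_k$. For $w\in\mathcal S_j$ and $A\in\mathcal X$ define the pathwise integral
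\[
I_j^A(w):=\sum_{i=0}^j(-1)^{j-i}\binom ji\int w\;d\big(\eta_A^{(i)}\otimes\lambda_A^{j-i}\big),
\]
where $\eta_A^{(i)}$ is the $i$th factorial measure of $\eta_A$. It is bounded by a polynomial in some $\eta(\Lambda_n)$, uniformly in $A$, and $I_j^{\BX}(w)=I_j(w)$ almost surely \cite[Proposition 12.9]{LP}. Splitting $\eta$ and $\lambda$ along $Z$, as in the proof of \cite[Theorem 5.1]{LPY}, gives
\begin{equation}\label{e:split}
I_j(w)=\sum_{i=0}^j\binom ji\,I_i^{Z^c}\big(I_{j-i}^Z(w)\big),
\end{equation}
where the inner integral acts on the last $j-i$ variables. Given $\eta_Z$, the inner integrals are deterministic kernels. By the Markov property, \eqref{e:split} is then the chaos expansion of $I_j(w)$ with respect to the Poisson process $\eta_{Z^c}$. Its term of highest order is $I_j^{Z^c}(w)$.

Let $G:=I_k^{Z^c}(v)$. Conditional orthogonality shows that $\BE[G\mid\eta_Z]=0$, that $\BE[G\,I_j(w)]=0$ for $j<k$ and $w\in\mathcal S_j$, and that
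\[
\BE[G\,I_k(v)]=\BE[G^2]=k!\int v^2(1-r_k)\,d\lambda^k .
\]
Hence $H:=I_k(v)-G$ is orthogonal to every chaos of order less than $k$, and $\BE[H^2]=k!\int v^2r_k\,d\lambda^k$. As $f$ is a function of $\eta_Z$, we have $\BE[fG]=0$, and so
\[
\BE[f\,I_k(v)]=\BE[fH]=\BE\Big[H\sum_{j\ge k}I_j(u_j)\Big].
\]
The Cauchy--Schwarz inequality gives \eqref{e:ss2}.

Now take $v=u_k/(r_k+\varepsilon)$ and put $S:=k!\int u_k^2/(r_k+\varepsilon)\,d\lambda^k<\infty$. Then \eqref{e:ss2} gives $S^2\le R_kS$, and \eqref{e:ssintro} follows as $\varepsilon\downarrow0$. The last assertion holds because $r_k\le k\delta(Z)$.
\end{proof}

\begin{example}
Let $\lambda$ be Lebesgue measure on $\BX=[0,T]$ and let $f=\I\{\eta(\BX)=0\}$. Let $Z$ be the closed interval from $0$ to the first point of $\eta$, or $\BX$ if there is none. Then $u_k=(-1)^ke^{-T}/k!$, $W_k=e^{-2T}T^k/k!$ and $r_k=\exp(-\min_ix_i)$. By Taylor's formula,
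\[
k!\int\frac{u_k^2}{r_k}\,d\lambda^k=e^{-2T}\int_0^Te^s\,\frac{(T-s)^{k-1}}{(k-1)!}\,ds=e^{-2T}\sum_{j\ge k}\frac{T^j}{j!}=R_k .
\]
Thus \eqref{e:ssintro} is an equality for every $k$ and $T$.
\end{example}

\section{Decorrelation under noise}

For $\delta\in(0,1]$, let $N_\delta$ be a positive integer-valued random variable with the birthday distribution $\BP(N_\delta>k)=\prod_{j=1}^k(1-j\delta)_+$.

\begin{corollary}\label{c:noise}
If $\delta(Z)\le\delta$, then $\cE(f)\ge\BE[N_\delta]\Var f$ and
\[
\Cov(f(\eta),f(\eta^t))\le\BE[e^{-tN_\delta}]\Var f,\qquad t\ge0.
\]
\end{corollary}

\begin{proof}
We may assume $\Var f=R_1=1$. Theorem \ref{t:ss} gives $R_{k+1}\ge(1-k\delta)_+R_k$, so the distribution $(W_k)_{k\ge1}$ stochastically dominates that of $N_\delta$. Now use \eqref{e:spectral}.
\end{proof}

As $\delta\to0$, the variables $\sqrt\delta N_\delta$ are uniformly integrable and converge in law to the density $ye^{-y^2/2}$ on $\R_+$. The constant $3$ in \eqref{e:lpysqrt} can therefore be replaced by $\sqrt{2/\pi}+o(1)$. Moreover, the correlation at time $t=s\sqrt\delta$ is asymptotically at most $\int_0^\infty ye^{-y^2/2-sy}\,dy$, which is less than $\min(1,s^{-2})$ for every $s>0$. Summing the bounds $W_k\le k\delta\Var f$ gives only $s^{-2}$.

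\part{Functions with small revealment and small energy}\label{p:3}

\section{Failure of the linear bounds}\label{s:counter}

\begin{theorem}[Noise stability beyond the revealment]\label{t:counter}
There exist $\alpha\in(0,1)$ and a sequence $\delta_n\downarrow0$ with the following property. For each $n$ there are a unit rate Poisson process on a bounded interval, an attainable randomized stopping set $Z_n$ with $\delta(Z_n)\le\delta_n$, and bounded increasing functions $f_n\colon\bN\to\R$ and $b_n\colon\bN\to\{-1,1\}$ determined by $Z_n$, such that, as $n\to\infty$:
\begin{enumerate}
\item[\rm(i)] $\Var f_n=1$ and $\delta_n^\alpha\,\cE(f_n)\to0$;
\item[\rm(ii)] $\BE\, b_n\to0$ and $\BP(b_n(\eta)\ne b_n(\eta^{t_n}))\to0$, where $t_n=\delta_n^\alpha$;
\item[\rm(iii)] $\sum_{1\le k\le\delta_n^{-\alpha}}W_k(b_n)\to1$.
\end{enumerate}
The same holds on finite cubes with the uniform measure, with randomized decision trees and Fourier--Walsh weights in place of stopping sets and chaos weights.
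\end{theorem}

Part (i) answers (Q2). Part (iii) answers (Q3), since $k\delta_n\to0$ for $k=\lfloor\delta_n^{-\alpha}\rfloor$.

The proof has two ingredients. The first is a smooth function of Gaussian variables for which a weighted $L^2$ OSSS inequality fails by a large constant. The second is a composition procedure under which such gains multiply. Amplification by composition is a standard device for Boolean functions; here a central limit step between successive levels makes it available for real-valued ones.

For $h\colon\{0,1\}^m\to\R$ and the uniform measure, put
\[
\cI(h):=\frac14\sum_e\BE[(\nabla_eh)^2]=\sum_S|S|\,\hat h(S)^2.
\]
Call a pair $(\delta,\Gamma)$ \emph{achievable} if some non-constant increasing $h$ on a finite cube satisfies $\cI(h)\le\Gamma\Var h$ and is computed by a randomized decision tree that queries each bit with probability at most $\delta$. A single bit shows that $(1,1)$ is achievable.

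In this part $\R^d$ carries the standard Gaussian measure, and $\|\cdot\|$ is the corresponding $L^2$ norm. Call $F\colon\R^d\to\R$ \emph{admissible} if it is non-constant, increasing and $C^2$, and is bounded together with its first and second derivatives. A \emph{sign test} for $F$ is a randomized decision tree on the bits $\I\{x_i>0\}$ with the following property: if it queries the set $Q$ on input $x$, then $F(x')=F(x)$ for every $x'\in\R^d$ that agrees with $x$ on $Q$. We write $\varrho_i$ for the probability that it queries $i$.

\begin{proposition}\label{p:gauss}
For every $\varepsilon>0$ there are an admissible $F$ and a sign test for $F$ such that all $\varrho_i$ are positive and
\[
\sum_i\varrho_i\,\|\partial_iF\|^2\le\varepsilon\Var F .
\]
\end{proposition}

This is proved in Section \ref{s:gauss}. We first derive the theorem from it, with the help of two lemmas.

\begin{lemma}[Substitution]\label{l:subst}
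Let $F\colon\R^d\to\R$ be admissible, with a given sign test, and let $(\delta_i,\Gamma_i)$, $i\le d$, be achievable. Then so is
\[
\Big(2\max_i\varrho_i\delta_i,\ \frac2{\Var F}\sum_i\Gamma_i\|\partial_iF\|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $h_i$ achieve $(\delta_i,\Gamma_i)$, normalized to have mean zero and variance one. Take disjoint blocks of bits $\omega^{i,m}$, $i\le d$, $m\le M$, and put
\[
S_i:=M^{-1/2}\sum_{m=1}^Mh_i(\omega^{i,m}),\qquad H:=F(S_1,\dots,S_d).
\]
The function $H$ is increasing, and $\Var H\to\Var F>0$ as $M\to\infty$ by the central limit theorem. Let $S^{i,m}$ be the vector $(S_1,\dots,S_d)$ with the summand $(i,m)$ omitted; it is independent of $\omega^{i,m}$. For a bit $e$ of that block, Taylor's formula gives, uniformly in the configuration,
\[
\nabla_eH=M^{-1/2}\,\nabla_eh_i(\omega^{i,m})\,\big(\partial_iF(S^{i,m})+O(M^{-1/2})\big).
\]
Squaring and summing, we find that $\cI(H)\to\sum_i\cI(h_i)\|\partial_iF\|^2$.

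To compute $H$, run the sign test on $(S_1,\dots,S_d)$. Whenever it queries $i$, compute $S_i$ exactly with $M$ independent copies of the tree for $h_i$. By Lemma \ref{l:comb}(i), the event that $i$ is queried depends only on $(S_j)_{j\ne i}$ and on the randomization of the test. Its probability tends to $\varrho_i$, because the $S_j$ are independent and $\BP(S_j>0)\to1/2$. Each bit of $\omega^{i,m}$ is therefore queried with probability at most $(\varrho_i+o(1))\delta_i$. Both entries of the asserted pair are positive, since $F$ is non-constant, so it suffices to take $M$ large.
\end{proof}

From now on, fix a smooth increasing $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $\chi'\le2$.

\begin{lemma}[Dilution]\label{l:dilute}
There is a constant $C_0$ such that, if $(\delta,\Gamma)$ is achievable and $0<s\le1$, then $(s\delta,C_0\Gamma/s)$ is achievable.
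\end{lemma}

\begin{proof}
Let $d:=\lceil4/s\rceil\le5/s$ and $F(x):=\prod_{i\le d}\chi(x_i)$. Query the coordinates in a uniformly random order and stop at the first non-positive one. This is a sign test with $\varrho_i\le2/d$. As $F$ vanishes with probability at least $1/2$, we have $\Var F\ge\|F\|^2/2$. Also $\|\partial_iF\|^2=\kappa\|F\|^2$, where $\kappa:=\|\chi'\|^2/\|\chi\|^2$. By Lemma \ref{l:subst}, the pair $(4\delta/d,4\kappa d\Gamma)$ is achievable. Take $C_0=20\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Take $F$ from Proposition \ref{p:gauss} with $\varepsilon=1/(8C_0)$, and let $\theta:=\frac12\min_i\varrho_i$. Suppose that $(\delta,\Gamma)$ is achievable. Apply Lemma \ref{l:dilute} with $s=\theta/(2\varrho_i)$ for each $i$, and then Lemma \ref{l:subst}. Since
\[
\frac2{\Var F}\sum_i\frac{2C_0\Gamma\varrho_i}{\theta}\,\|\partial_iF\|^2\le\frac{4C_0\varepsilon\,\Gamma}\theta=\frac\Gamma{2\theta},
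\]
the pair $(\theta\delta,\Gamma/(2\theta))$ is achievable. By induction, so is $(\delta_n,\Gamma_n):=(\theta^n,(2\theta)^{-n})$. Choose $\alpha\in(0,1)$ with $\theta^{\alpha-1}<2$. Then $t_n=\delta_n^\alpha$ satisfies $t_n\Gamma_n\to0$.

Let $h_n$ achieve $(\delta_n,\Gamma_n)$ and have mean zero and variance one. Let $f_n$ be $M_n^{-1/2}$ times the sum of $M_n$ copies of $h_n$ on disjoint blocks of bits, with $M_n$ to be chosen. Let $b_n=1$ if $f_n>0$ and $b_n=-1$ otherwise. Both functions are increasing and are computed by one tree of revealment at most $\delta_n$. Moreover $\Var f_n=1$ and $\cI(f_n)\le\Gamma_n$.

To pass to the Poisson space, realize bit $e$ as $\I\{\eta(C_e)>0\}$, where $C_e:=((e-1)\log2,\,e\log2]$. Sweeping the queried intervals at unit speed, in the order in which they are queried, gives a randomized CTDT satisfying \eqref{e:ctdt}. Its output $Z_n$ has $\delta(Z_n)\le\delta_n$. A point added to $C_e$ changes bit $e$ only if $C_e$ was empty, so $\cE(f_n)=(2\log2)\,\cI(f_n)$. This proves (i).

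The interval $C_e$ is empty in both $\eta$ and $\eta^{t}$ with probability $2^{e^{-t}-2}$. The two corresponding bits thus have correlation $\rho=2^{e^{-t}}-1$, and $1-2t\le\rho\le e^{-t}$. For $t=t_n$ and large $n$, the correlation of $h_n(\eta)$ and $h_n(\eta^{t_n})$ is therefore
\[
c_n=\sum_S\rho^{|S|}\hat h_n(S)^2\ge1-(1-\rho)\,\cI(h_n)\ge1-2t_n\Gamma_n,
\]
which tends to one. By the bivariate central limit theorem, we can choose $M_n$ so large that
\[
|\BE\, b_n|\le\frac1n,\qquad \BP(b_n(\eta)\ne b_n(\eta^{t_n}))\le\frac{\arccos c_n}{\pi}+\frac1n .
\]
This proves (ii). By \eqref{e:spectral},
\[
2\,\BP(b_n(\eta)\ne b_n(\eta^{t_n}))=\sum_{k\ge1}(1-e^{-kt_n})W_k(b_n)\ge(1-e^{-1})\sum_{k>1/t_n}W_k(b_n),
\]
and (iii) follows because $\sum_{k\ge1}W_k(b_n)=1-(\BE\, b_n)^2$. For the Fourier--Walsh weights, the equality in the last display holds with $\rho^k\le e^{-kt_n}$ in place of $e^{-kt_n}$. This gives (ii) and (iii) on the cube, where noise $t$ means correlation $e^{-t}$.
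\end{proof}

\section{A Gaussian example}\label{s:gauss}

Consider a row of $L$ variables that is read from left to right until a non-positive one appears. The $i$th variable is read with probability $2^{1-i}$. It matters for the success of the row only if all later variables are positive, which has probability $2^{i-L}$, and the product of these two probabilities does not depend on $i$. We therefore favour successful rows through $L$ small tilts, the $i$th of which acts only when the later variables are essentially positive. The effects of the tilts add up linearly, whereas their weighted energies add up as squares.

\begin{proof}[Proof of Proposition \ref{p:gauss}]
Let $L$ be a large integer and put $M:=2^L$. The letter $c$ denotes absolute constants.

\smallskip\emph{Step 1: one row.} For $x\in\R^L$ define
\[
g_j(x):=\prod_{i=j}^L\chi\big(1+(i-j+1)^2x_i\big),\qquad w:=1+L^{-3/4}\sum_{j=1}^Lg_j,\qquad v(x):=\prod_{i=1}^L\chi(Lx_i).
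\]
The function $g_j$ and its gradient vanish outside $A_j:=\{x: x_i>-(i-j+1)^{-2}\text{ for all }i\ge j\}$. The Gaussian density is less than $1/2$ and $\prod_{m\ge1}(1+m^{-2})=\sinh(\pi)/\pi<4$, so
\[
\BP(A_j)\le\prod_{m=1}^{L-j+1}\frac{1+m^{-2}}2\le2^{j-L+1}.
\]
It follows that $\sum_j\|g_j\|\le5$. Hence $\nu:=\|w\|^2$ lies in $[1,4]$ for large $L$. Moreover $|\partial_ig_j|\le2(i-j+1)^2\I_{A_j}$ for $j\le i$, and $\partial_ig_j=0$ for $j>i$. Thus
\[
\|\partial_iw\|\le L^{-3/4}\sum_{j\le i}2(i-j+1)^2\,2^{(j-L+1)/2}\le c\,L^{-3/4}\,2^{(i-L)/2},
\]
and consequently
\begin{equation}\label{e:w}
\sum_{i=1}^L2^{-i}\|\partial_iw\|^2\le\frac{c}{M\sqrt L}.
\end{equation}
The function $v$ and its gradient vanish outside the positive orthant, which has probability $1/M$ and on which $w=1+L^{1/4}$. Since $|\partial_iv|\le2L$,
\begin{equation}\label{e:v}
\sum_{i=1}^L2^{-i}\|w\,\partial_iv\|^2\le\frac{16L^{5/2}}M .
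\end{equation}
Finally, $\BP(v=1)\ge2^{-L}(1-1/L)^L\ge1/(4M)$, and $w^2\ge\sqrt L$ on this event. As $\nu\le4$,
\begin{equation}\label{e:tilt}
\BE\big[w^2\,\I\{v<1\}\big]\le\nu(1-\gamma),\qquad\text{where }\gamma:=\frac{\sqrt L}{16M}.
\end{equation}
Note that $(1-\gamma)^{M-1}\le e^{-\sqrt L/32}$.

\smallskip\emph{Step 2: a block of $M$ rows.} For $x^1,\dots,x^M\in\R^L$ put
\[
\Phi(x^1,\dots,x^M):=\prod_{m=1}^Mw(x^m)\cdot\Big(1-\prod_{m=1}^M\big(1-v(x^m)\big)\Big).
\]
This function is non-negative and admissible. The last factor equals one as soon as $v(x^m)=1$ for some $m$. By \eqref{e:tilt} we get, for large $L$,
\[
\|\Phi\|^2\ge\nu^M\big(1-(1-\gamma)^M\big)\ge\nu^M/2 .
\]
The derivative in the $i$th variable of row $m$ satisfies
\[
0\le\partial_{m,i}\Phi\le\partial_iw(x^m)\prod_{m'\ne m}w(x^{m'})+(w\,\partial_iv)(x^m)\prod_{m'\ne m}\big(w(1-v)\big)(x^{m'}).
\]
By independence of the rows and \eqref{e:w}--\eqref{e:tilt},
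\[
\sum_{m,i}2^{-i}\|\partial_{m,i}\Phi\|^2\le2\nu^{M-1}\Big(\frac c{\sqrt L}+16L^{5/2}e^{-\sqrt L/32}\Big).
\]
We may therefore fix $L$ so large that
\begin{equation}\label{e:block}
\sum_{m,i}2^{-i}\|\partial_{m,i}\Phi\|^2\le\frac\varepsilon{32}\,\|\Phi\|^2 .
\end{equation}

\smallskip\emph{Step 3: many blocks.} Let $F$ be the product of $n$ copies of $\Phi$ in disjoint blocks of variables. It is admissible. To \emph{inspect} a block, read each of its rows from left to right, up to the first non-positive entry. The block \emph{passes} if some row is entirely positive, which happens with probability $\beta=1-(1-1/M)^M\le3/4$. If it does not pass, the entries that were read already force $\Phi=0$.

Inspect the blocks in order and stop at the first one that does not pass. If all of them pass, query every remaining variable. This is a sign test for $F$. The $i$th variable of row $m$ in block $l$ is queried with probability
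\[
0<\varrho_{l,m,i}\le\beta^{l-1}2^{1-i}+\beta^n .
\]
We have $\|\partial_{l,m,i}F\|^2/\|F\|^2=\|\partial_{m,i}\Phi\|^2/\|\Phi\|^2$ and $\sum_l\beta^{l-1}\le4$. Hence \eqref{e:block} gives
\[
\frac1{\|F\|^2}\sum_{l,m,i}\varrho_{l,m,i}\,\|\partial_{l,m,i}F\|^2\le\frac\varepsilon4+n\beta^n\sum_{m,i}\frac{\|\partial_{m,i}\Phi\|^2}{\|\Phi\|^2}.
\]
The last term tends to zero as $n\to\infty$, since $L$ is fixed. Also $\BP(F\ne0)\le\beta^n$, so $\Var F\ge(1-\beta^n)\|F\|^2$ by the Cauchy--Schwarz inequality. Any sufficiently large $n$ gives the assertion.
\end{proof}

\appendix
\section{Non-attainable stopping sets and maps into metric spaces}\label{app}

The discrete OSSS inequality \cite[Theorem 3.1]{OSSS} holds for maps into any metric space, because the hybrid argument uses only the triangle inequality. The next result shows that no argument of this generality can extend \eqref{e:lpy} to all stopping sets. It is based on the partition of $\{0,1\}^3$ that underlies \cite[Example 2]{LPY}; see also \cite{KS}.

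\begin{proposition}
There are a Poisson process with finite diffuse intensity, a stopping set $Z$, and a map $f$ determined by $Z$ with values in a five-point metric space $(\mathbb M,d)$, such that
\[
\BE\,d(f(\eta),f(\eta'))=\frac{19}{16}>\frac98=2\int\BP(x\in Z)\;\BE\,d(f(\eta),f(\eta+\delta_x))\,\lambda(dx).
\]
\end{proposition}

\begin{proof}
Let $\BX$ consist of three copies $C_1,C_2,C_3$ of $[0,\log2]$ with Lebesgue measure. The bits $\omega_i:=\I\{\eta(C_i)>0\}$ are independent and fair. Let $\mathbb M$ be the partition of $\{0,1\}^3$ into the singletons $000$, $111$ and the pairs $10{*}$, ${*}10$, $0{*}1$. Give distance $1$ to a singleton and a pair, and distance $2$ to distinct parts of the same type. This is the graph metric of $K_{2,3}$.

Let $f(\eta)$ be the part containing $\omega$. For each coordinate $i$ fixed by that part, let $Z$ contain the initial segment of $C_i$ up to and including the first point of $\eta$, or all of $C_i$ if there is none. Then $Z$ is a stopping set determining $f$.

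The parts $f(\eta)$ and $f(\eta')$ have different types with probability $3/8$. They are distinct singletons with probability $1/32$ and distinct pairs with probability $3/8$. The left-hand side is thus $\frac38+2(\frac1{32}+\frac38)=\frac{19}{16}$.

Coordinate $i$ is fixed with probability $3/4$, independently of $\eta_{C_i}$, so $\int_{C_i}\BP(x\in Z)\,dx=\frac34\int_0^{\log2}e^{-s}\,ds=\frac38$. Define the length of an edge of the cube as the distance between the parts containing its endpoints. For $x\in C_i$, the expectation $\BE\,d(f(\eta),f(\eta+\delta_x))$ is $1/8$ times the total length of the edges in direction $i$. Of the twelve edges, three have length $0$, six have length $1$ and three have length $2$. The right-hand side is therefore $2\cdot\frac38\cdot\frac{12}8=\frac98$.
\end{proof}

\end{document}
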